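\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amscd,cite}
\renewcommand{\thesection}{\Roman{section}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\sB}{{\mathsf B}}
\newcommand{\sC}{{\mathsf C}}
\newcommand{\sE}{{\mathsf E}}
\newcommand{\sL}{{\mathsf L}}
\newcommand{\sM}{{\mathsf M}}
\newcommand{\sN}{{\mathsf N}}
\newcommand{\sU}{{\mathsf U}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sch}{Schr\"o\-ding\-er}
\newcommand{\QED}{\quad Q.E.D.}
\newcommand{\stm}[1]{\par\medskip\noindent{\bf #1.}\ }
\newcommand{\prf}[1]{\par\smallskip\noindent{\em #1.}\ }

\begin{document}
\title{On Darboux transformations of arbitrary order\\
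for the time-dependent \sch{} equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two real potentials related by a first-order Darboux transformation for the
time-dependent \sch{} equation (TDSE) are known to become time-independent
after a point transformation. We study this reduction for Darboux
transformations of any order $N$. We first bring every real pair to an
autonomous normal form, which is static when $N=1$. Our main result concerns
potentials that decay rapidly in space, uniformly in time. We prove that a
Darboux transformation with bounded coefficients between two such potentials,
whatever its order, is carried into a time-independent one by two further
Darboux transformations. For potentials periodic in time, the reduction of the
potentials needs no bound on the coefficients. Finally, for each $N\ge2$ we
construct a bounded analytic pair, of Schwartz class at every instant, which no
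chain of point and Darboux transformations makes time-independent. Thus the
reduction is unconditional only for $N=1$, and the uniformity in time cannot
be dropped from our main result.
\end{abstract}

\noindent PACS numbers:\enspace 03.65.-w, 03.65.Ge, 02.30.Ik

\section{Introduction}

The Darboux transformation produces solvable time-dependent \sch{} equations
(TDSE) in $1+1$ dimensions from known ones, \cite{MS91}. The new potential is
usually complex, and Bagrov and Samsonov found the condition under which a
first-order transformation keeps it real, \cite{BS96}. Finkel,
Gonz\'alez-L\'opez, Kamran and Rodr\'\i guez then proved that this condition is
very restrictive, \cite{FGKR99}: a single form-preserving point transformation
makes both potentials, and the operator relating them, independent of time.
Cannata, Ioffe, Junker and Nishnianidze reached the same conclusion, and
explained it by the presence of a second-order symmetry operator,
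\cite{CIJN99}.

Much less is known in higher order, where the intertwining operator need not
factor through real potentials. Ref.~\cite{CIJN99} gives particular solutions
of the second-order problem and leaves the general one open; see also the
review \cite{AI12}, and \cite{ZMH20} for later examples. The theory of the
KP-I equation supplies further real pairs, such as the periodic wave of
Zaitsev, \cite{Za83}, which we recall below. These show that point
transformations alone cannot suffice. The natural extension of the theorem of
\cite{FGKR99} is therefore the statement that every real pair reduces to a
time-independent one by point \emph{and} Darboux transformations. We are not
aware of any general result on this question for orders $N\ge2$.

The purpose of this paper is to show that this statement is false for every
$N\ge2$, but true in all orders for potentials which remain localized in space,
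provided that the intertwining operator is bounded in time or the potentials
are periodic in time. The positive result is close in spirit to the Liouville
theorems for non-radiating waves, \cite{MM00}. Its proof uses the formal
dressing operators of KP theory, \cite{Di03}, and the eigenfunctions of Beals
and Coifman, \cite{BC84,BDT88}. Scattering theory for higher-order operators is
usually developed for generic data, with finitely many simple poles and regular
thresholds; see \cite{CL23} for the Boussinesq equation. We make no such
assumption, and deduce the finiteness we need from the time evolution.

In Section~\ref{sec.gen} we fix the notation and collect the transformations
used later. Section~\ref{sec.nf} gives a normal form for real pairs of any
order, which contains the theorem of \cite{FGKR99}. The main result is proved
in Section~\ref{sec.main}, and the counterexamples are constructed in
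Section~\ref{sec.cex}. Section~\ref{sec.con} lists the questions that we have
not been able to settle.

\section{General background}\label{sec.gen}

All potentials in this paper are real and smooth. We write
$$
\pa=\pa_x,\qquad D=-i\pa,\qquad H=D^2+V,\qquad S[V]=i\pa_t-H\,.
$$
A star denotes the complex conjugate (transposed, for matrices), and a dagger
the formal adjoint. A \emph{Darboux transformation of order $N$} from $V_0$ to
$V_1$ is an operator $L=L_N\pa^N+\dots+L_0$, with smooth coefficients and $L_N$
nowhere zero, such that $LS[V_0]=S[V_1]L$, that is,
\begin{equation}\label{intw}
iL_t=H_1L-LH_0\,.
\end{equation}
This forces $L_N$ to depend only on $t$. Since $L^\dagger$ is a Darboux
transformation from $V_1$ to $V_0$, we obtain an equivalence relation on
potentials, which we call \emph{Darboux equivalence}. A differential operator
in $x$ satisfying \eqref{intw} with $V_0=V_1=V$ is a \emph{symmetry} of $V$.
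For instance, $L^\dagger L$ is a symmetry of $V_0$.

The form-preserving point transformations are, \cite{FGKR99},
\begin{gather}
\tilde x=\frac xC+B,\qquad \tilde t=\int\frac{dt}{C^2},\qquad
\psi=C^{-1/2}e^{i\vartheta}\tilde\psi,\qquad
V=\frac{\tilde V}{C^2}-\vartheta_t-\vartheta_x^2\,,\label{pt}\\
\vartheta=\frac14\Big(\frac{\dot C}C\,x^2-2\dot BCx+A\Big)\,,\notag
\end{gather}
where $A$, $B$ and $C>0$ are real functions of $t$. They take a Darboux
transformation $L$ into the Darboux transformation
$e^{-i\vartheta}Le^{i\vartheta}$, written in the new variables.

We shall use formal pseudo-differential operators $\sum_{j\le n}f_j\pa^j$,
\cite{Di03}. Recall that $\pa^{-1}f_x\pa^{-1}=f\pa^{-1}-\pa^{-1}f$, and that if
$P$ is a differential operator, then so are
\begin{equation}\label{parts}
P\circ f\pa^{-1}-P(f)\,\pa^{-1}\qquad\text{and}\qquad
\pa^{-1}f^*\circ P-\pa^{-1}(P^\dagger f)^*\,.
\end{equation}

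We also need the binary Darboux transformation, \cite{MS91}. Let $P$ be a
symmetry of $V$ with constant leading coefficient. Let $\psi$ be a row vector
of linearly independent solutions of the TDSE with $P^\dagger\psi=0$, which
decay exponentially with their derivatives as $x\to+\infty$, locally uniformly
in $t$. Set
\begin{equation}\label{bin}
G=\int_x^\infty\psi^*\psi\,,\quad \phi=\psi G^{-1},\quad
\cB=1+\phi\,\pa^{-1}\psi^*,\quad U=V-2\pa^2\log\det G\,.
\end{equation}
The Gram matrix $G$ is positive definite, so $U$ is real and smooth. From
$G_x=-\psi^*\psi$ we get $\cB^\dagger=\cB^{-1}$ and $U=V+2(\phi\psi^*)_x$.
Hence
$$
S[U]\cB-\cB S[V]=(S[U]\phi)\,\pa^{-1}\psi^*\,.
$$
Applying $S[U]$ to $\phi G=\psi$ and using $iG_t=\psi^*\psi_x-\psi_x^*\psi$, we
find that $S[U]\phi=0$. By \eqref{parts}, $\cB P$ is therefore a Darboux
transformation from $V$ to $U$.

\stm{Example} Take $V=0$, $0<\kappa_1<\kappa_2$,
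$P=(\pa-\kappa_1)(\pa-\kappa_2)$ and the single function
$\psi=\sum_j\sqrt{2\kappa_j}\,e^{-\kappa_jx+i\kappa_j^2t}$. We obtain a
second-order Darboux transformation from the free particle to the potential of
\cite{Za83},
\begin{equation}\label{zai}
U=-2\pa^2\log\Big[\cosh(\kappa_2-\kappa_1)x+
\frac{2\sqrt{\kappa_1\kappa_2}}{\kappa_1+\kappa_2}\,
\cos(\kappa_2^2-\kappa_1^2)t\Big].
\end{equation}
If \eqref{pt} took $U$ to a time-independent $\tilde U$, we would have
$U_{xxx}=C^{-5}\tilde U'''(\tilde x)$. This is impossible, because for large
$x$ the sign of $U_{xxx}$ is that of $\cos(\kappa_2^2-\kappa_1^2)t$.
\medskip

We call a smooth function $f$ on $\RR^2$ \emph{localized} if
$$
\sup_{x,t}\,\big|x^a\pa_x^b\pa_t^cf\big|<\infty\qquad\text{for all }a,b,c\ge0\,.
$$
We call it \emph{localized at $\pm\infty$} if these bounds hold on every
half-plane $\pm x\ge x_0$. The potential \eqref{zai} is localized.

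\stm{Lemma 1} Let $V$, $V_0$, $V_1$ be localized potentials.
\begin{itemize}
\item[(i)] There are unique operators $W_\pm=1+\sum_{j\ge1}w_j^\pm\pa^{-j}$,
with $w_j^\pm$ localized at $\pm\infty$, such that $S[V]W_\pm=W_\pm S[0]$. They
satisfy $W_\pm^\dagger=W_\pm^{-1}$.
\item[(ii)] If a differential operator $L\ne0$ satisfies \eqref{intw}, then
$L=W_{1,\pm}L_\pm W_{0,\pm}^{-1}$, where each of $L_\pm$ has the form
$\sum_{j=0}^dt^jY_j$, and the $Y_j$ are differential operators whose
coefficients are polynomials in $x$. The operator $Y_d\ne0$ has constant
coefficients, and it has positive order if $d>0$.
\item[(iii)] If the coefficients of $L$ are bounded on the line $x=0$, then
$d=0$. If in addition $V_0=V_1$, then $L_+=L_-$.
\end{itemize}
\prf{Proof} The equation for $W_\pm$ is the recursion
\begin{equation}\label{rec}
2w_{j+1,x}=Vw_j-iw_{j,t}-w_{j,xx}\,,\qquad w_0=1\,,
\end{equation}
which we integrate from $\pm\infty$. Similarly, an operator $\sum y_j\pa^j$
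commuting with $S[0]$ satisfies
\begin{equation}\label{free}
2y_{j-1,x}=-iy_{j,t}-y_{j,xx}\,.
\end{equation}
Its coefficients are thus polynomials in $x$, and those which tend to zero at
one end vanish. Applied to $W_\pm^\dagger W_\pm-1$, this proves (i).

The operator $L_\pm=W_{1,\pm}^{-1}LW_{0,\pm}$ commutes with $S[0]$ and, for
each $t$, differs from $L$ by terms which decay rapidly at $\pm\infty$. It is
therefore a differential operator. It is polynomial in $t$, because
$i\pa_tL_\pm=[D^2,L_\pm]$ and commutation with $D^2$ lowers the degree in $x$.
If a differential operator $Y$ has a nonconstant coefficient, then $[D^2,Y]$
has positive order. The relations $[D^2,Y_d]=0$ and $[D^2,Y_{d-1}]=idY_d$ now
give (ii).

On the line $x=0$, the difference $t^{-d}L-W_{1,\pm}Y_dW_{0,\pm}^{-1}$ tends to
zero as $t\to\infty$. The leading coefficient of the second term is a nonzero
constant, so $d=0$ if $L$ is bounded there. If also $V_0=V_1$, the operator
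$Z=W_+^{-1}W_-$ commutes with $S[0]$, is bounded on $x=0$, and satisfies
$L_+-L_-=[Z,L_-]Z^{-1}$. We may assume that $L$ has positive order. Suppose
that $Z$ has a nonconstant coefficient. By \eqref{free}, the first one is a
bounded function $y(t)$, and the next one has $x$-derivative $-i\dot y/2$. The
leading coefficient of $L_+-L_-$ is then a nonzero multiple of $\dot y$. So
$\dot y$ is constant, and $y$, being bounded, is constant too, a contradiction.
Hence $Z$ commutes with $L_-$.\QED
\medskip

The proofs of (i) and (ii) are local in $t$. They remain valid on a strip
$\RR\times J$ if all the decay conditions are only locally uniform in $t$.

\section{The reality condition in arbitrary order}\label{sec.nf}

Multiplying $L$ by a phase $e^{i\beta(t)}$ only adds a function of $t$ to
$V_1$. In this section we may thus assume, as in \cite{FGKR99}, that $L_N>0$.

\stm{Theorem 1} Let $L$ be a Darboux transformation of order $N\ge1$ from $V_0$
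to $V_1$ on a rectangle of the $(x,t)$ plane. There is a point transformation
\eqref{pt} after which
\begin{gather}
L=\pa^N+a\,\pa^{N-1}+b\,\pa^{N-2}+\cdots,\qquad a\ \text{real},\notag\\
V_0=\frac1N\big(a^2-a_x-2\re b\big),\qquad V_1=V_0+2a_x\,,\label{nf}
\end{gather}
with $b=0$ if $N=1$. Eq.~\eqref{intw} then becomes an autonomous evolution
equation for the coefficients of $L$. If $e^{-i\varphi}Le^{i\varphi}$ has real
coefficients for some real function $\varphi(x,t)$, this transformation makes
$V_0$, $V_1$ and $L$ time-independent.
\prf{Proof} Write $L=\ell(t)(\pa^N+a\pa^{N-1}+\cdots)$. The coefficient of
$\pa^N$ in \eqref{intw} gives $V_1-V_0=2a_x+i\dot\ell/\ell$. Since the
potentials are real,
$$
\im a=-\frac{\dot\ell}{2\ell}\,x+\nu(t)\,.
$$
Conjugation by $e^{i\vartheta}$ replaces $a$ by $a+iN\vartheta_x$. Choosing
$C=\ell^{1/N}$ and $\dot B=2\nu/(NC)$, we achieve $\ell=1$ and $\im a=0$. The
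coefficient of $\pa^{N-1}$ in \eqref{intw} now reads
$$
ia_t=2aa_x-a_{xx}-2b_x-NV_{0,x}\,.
$$
Its real part gives \eqref{nf} up to a function of $t$, which we remove by the
choice of $A$. If the function $\varphi$ exists, then in the original variables
$N\varphi_x=-\im a=N\vartheta_x$, so the transformed $L$ is real. The left-hand
side of \eqref{intw} is then imaginary and the right-hand side is real. Hence
$L_t=0$, and the potentials are time-independent by \eqref{nf}.\QED

\prf{Remark} For $N=1$ the function $\varphi$ always exists, and we recover the
theorem and the corollary of \cite{FGKR99}. For general $N$, eq.~\eqref{nf}
says that $H_0$ and $H_1$ are the differential parts of $(L^\dagger L)^{1/N}$
and $(LL^\dagger)^{1/N}$. The evolution equation is thus a real form of a
modified Lax equation in the sense of Kupershmidt and Wilson, \cite{KW81}.

\section{Localized potentials}\label{sec.main}

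We now come to the main result of the paper.

\stm{Theorem 2} Let $L$ be a Darboux transformation of any order $N\ge1$
between localized potentials $V_0$ and $V_1$, whose coefficients are bounded on
the line $x=0$. Then there are time-independent potentials $U_0(x)$, $U_1(x)$,
real and smooth on $\RR$, Darboux transformations $\Lambda_i$ from $V_i$ to
$U_i$, and a time-independent Darboux transformation $\tilde L$ from $U_0$ to
$U_1$, such that $\Lambda_1L=\tilde L\Lambda_0$:
$$
\begin{CD}
V_0(x,t)@>\Lambda_0>>U_0(x)\\
@VLVV @VV\tilde LV\\
V_1(x,t)@>>\Lambda_1>U_1(x)
\end{CD}
$$
Each $U_i$ is obtained from $V_i$ by formula \eqref{bin}.
\medskip

The proof rests on two propositions about a single localized potential $V$. In
both we assume that $V$ has a symmetry
\begin{equation}\label{Q}
Q=W_+q(D)W_+^{-1}=W_-q(D)W_-^{-1}\,,
\end{equation}
where $q$ is a real monic polynomial of degree $n\ge2$. Then $Q$ is formally
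self-adjoint, and $Q-q(D)$ has localized coefficients and order at most $n-2$.
The role of a conserved energy is played by the self-adjoint
pseudo-differential operator
\begin{equation}\label{E}
\cE=W_+D^2W_+^{-1}=H-iW_{+,t}W_+^{-1}\,,
\end{equation}
which commutes with $Q$ and $S[V]$.

\stm{Proposition 1} There is a real monic polynomial $g$ of positive degree
such that $g(Q)\cE$ is a differential operator.

\stm{Proposition 2} There is a binary transformation \eqref{bin}, with $P=h(Q)$
for a real monic polynomial $h$, such that $\cB W_+$ and $U$ do not depend on
$t$.
\medskip

We begin with some preparations for Proposition~1. In terms of the column
vector $Y=(y,\pa y,\dots,\pa^{n-1}y)^T$, the equations $Qy=\la y$ and $S[V]y=0$
become a compatible pair
\begin{gather*}
Y_x=\sA Y,\qquad Y_t=\sB Y\,,\\
\sA=\sA_0(\la)+\sA_1(x,t),\qquad\sB=i\sA_0^2+\sB_1(x,t,\la)\,.
\end{gather*}
Here $\sA_0$ is the companion matrix of $q(D)-\la$, the matrix $\sA_1$ is
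localized, and $\sB_1$ is a polynomial in $\la$ with localized coefficients.
Let $k_1,\dots,k_n$ be the roots of $q(k)=\la$, let
$K=\operatorname{diag}(k_j)$, and let $\Xi$ be the Vandermonde matrix of the
$ik_j$. When the roots are simple, $\sA_0=\Xi\,iK\,\Xi^{-1}$.

We shall use twice the following fact about branches of the roots:
\begin{equation}\label{fact}
k_j^2-k_l^2\ \text{is constant}\quad\Longrightarrow\quad k_l=\pm k_j\,.
\end{equation}
Indeed, suppose that the constant is $c\ne0$, and write
$q(k)=q_0(k^2)+kq_1(k^2)$. Since $k^2-c$ is not a square in $\CC(k)$, the
identity $q(k)=q(\sqrt{k^2-c})$ forces $q_1=0$ and $q_0(k^2)=q_0(k^2-c)$, which
is absurd.

Let $\Gamma$ be the set of $\la$ for which $\im k_j=\im k_l$ for some $j\ne l$.
It is semialgebraic, and it has empty interior because $q$ is not periodic. So
it is a finite union of points and analytic arcs. By a \emph{frame} we mean a
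matrix solution of
$$
m_x=\sA m-imK
$$
such that $m$ and $m^{-1}$ are bounded on the $x$ axis. Two frames differ by a
bounded right factor $e^{ixK}ce^{-ixK}$, and off $\Gamma$ this forces $c$ to be
diagonal. Hence for $\la\notin\Gamma$ at most one frame tends to $\Xi$ as
$x\to+\infty$.

\stm{Lemma 2} Let $\sC$ be a constant matrix, and let $\sA_1$ and $f$ be
matrices localized at $+\infty$. Then the equation
$$
F_x=[\sC,F]+\sA_1F+f
$$
has a solution localized at $+\infty$. For $f=\sA_1$ it can be chosen so that
$(I+F)^{-1}$ is bounded on $x\ge0$, and then $(I+F)e^{x\sC}$ is a fundamental
matrix of $Y_x=(\sC+\sA_1)Y$. The same holds at $-\infty$.
\prf{Proof} On $x\ge x_1\ge1$ we invert $\pa-\operatorname{ad}\sC$ by
integrating from $x_1$ on the generalized eigenspaces of $\operatorname{ad}\sC$
with negative real part, and from $+\infty$ on the others. This inverse loses a
fixed number of powers of $x$. For large $x_1$ the resulting integral equation
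is therefore a contraction in the supremum norm, with a solution $|F|\le1/2$.
Substituting back and differentiating gives the decay of $F$ and of its
derivatives. The linear differential equation extends $F$ to $x<x_1$, and
Liouville's formula for the determinant preserves the invertibility of
$I+F$.\QED

\stm{Lemma 3} Let $\la_0\in\CC\cup\{\infty\}$, and let $z$ be a local parameter
in which the roots are meromorphic, with $\la=\la_0+z^e$ or $\la=z^{-n}$.
Number the roots in any way, and let $\Omega$ be the part of the punctured disc
$0<|z|<\epsilon$ where $\im k_1>\dots>\im k_n$. If $\epsilon$ is small enough,
there is a frame $m(x,t,z)$, defined for $z$ in the relative closure
$\overline\Omega$, such that:
\begin{itemize}
\item[(a)] $m$ and $m^{-1}$ are $O(|z|^{-M})$ for some $M$, uniformly in $x$ and $t$;
\item[(b)] $m(0,t,z)$ is continuous in $z$, uniformly in $t$;
\item[(c)] on $\Omega$, $m$ is holomorphic in $z$ and tends to $\Xi$ as $x\to+\infty$.
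\end{itemize}
\prf{Proof} We may assume that $\Omega$ accumulates at $0$.

\prf{Step 1: reduction to an approximate frame} It suffices to find a matrix
$m_0$, continuous and piecewise smooth in $x$, with the properties (a)--(c) and
such that
\begin{equation}\label{R}
R:=m_0^{-1}\big(\sA m_0-im_0K-m_{0,x}\big)=O\big(|z|\,(1+x^2)^{-1}\big)
\end{equation}
uniformly in $t$. We also require $R$ to be holomorphic on $\Omega$ and, for
each $x$, continuous in $z$ uniformly in $t$. Indeed, put $m=m_0\mu$, where
$$
\mu_{jl}(x)=\delta_{jl}+\int_{\mp\infty}^xe^{i(k_j-k_l)(x-y)}(R\mu)_{jl}(y)\,dy\,,
$$
the lower limit being $-\infty$ for $j<l$ and $+\infty$ for $j\ge l$. On
$\overline\Omega$ the exponentials have modulus at most one. For small $z$ the
Neumann series thus converges uniformly, $|\mu-I|\le1/2$, and $m$ is a frame
satisfying (a). Dominated convergence, applied to each term of the series,
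gives (b) and (c).

For $\la_0=\infty$ we take $m_0=\Xi$. Only the last row of $\sA_1$ is nonzero,
and its last entry vanishes. The last column of $\Xi^{-1}$ is $O(|k|^{1-n})$,
so $R=\Xi^{-1}\sA_1\Xi$ satisfies \eqref{R}. From now on $\la_0$ is finite.

\prf{Step 2: the formal connection matrix} Applying Lemma~2 order by order,
with $\sC=\sA_0(\la_0)$, we obtain formal series
$F_\pm=\sum_{p\ge0}F_{\pm,p}\,(\la-\la_0)^p$ satisfying
$$
F_{\pm,x}=\sA F_\pm-F_\pm\sA_0\,.
$$
Here $F_{\pm,0}-I$ and the $F_{\pm,p}$ with $p\ge1$ are localized at
$\pm\infty$, and $F_{\pm,0}^{-1}$ is bounded on $\pm x\ge0$. We work over the
field $\CC((z))$ of formal Laurent series, and put
$$
\sN_\pm=\Xi^{-1}F_\pm^{-1}\big(\sB F_\pm-F_{\pm,t}\big)\Xi+iK^2\,.
$$
The coefficients of $\sN_\pm$ tend to zero as $x\to\pm\infty$, and the
compatibility condition gives $\sN_{\pm,x}=i[K,\sN_\pm]$. The lowest nonzero
coefficient of the $(j,l)$ entry is thus a multiple of
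$e^{i(k_j(0)-k_l(0))x}$, which must decay. Since
$\im k_1(0)\ge\dots\ge\im k_n(0)$, the matrix $\sN_+$ is strictly upper
triangular and $\sN_-$ is strictly lower triangular.

Now define
$$
\Sigma(t)=\Xi^{-1}F_+(0,t)^{-1}F_-(0,t)\,\Xi\,.
$$
Its Laurent coefficients are bounded in $t$, and
$\dot\Sigma=(\sN_+-iK^2)\Sigma-\Sigma(\sN_--iK^2)$, with $\sN_\pm$ evaluated at
$x=0$. Consider the Bruhat decomposition $\Sigma(0)=\sU\,\Pi\,\sL$. Here $\sU$
and $\sL$ are upper and lower unitriangular, and the nonzero entries $\pi_j$ of
$\Pi$ lie at the positions $(j,w(j))$ for a permutation $w$. By the
triangularity of $\sN_\pm$,
$$
\Sigma(t)=\sU(t)\,e^{-itK^2}\,\Pi\,e^{itK^2}\,\sL(t)\,,
$$
with $\sU(t)$ and $\sL(t)$ again unitriangular. The minor of $\Sigma(t)$ with
rows $j>r$ and columns $w(j)$, $j>r$, therefore equals
\begin{equation}\label{minor}
\pm\, e^{-it\eta_r(z)}\prod_{j>r}\pi_j\,,\qquad
\eta_r=\sum_{j>r}\big(k_j^2-k_{w(j)}^2\big)\,.
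\end{equation}
So the Taylor coefficients of $e^{-it\eta_r(z)}$ are bounded in $t$. This forces
$\eta_r(0)$ to be real and $\eta_r$ to be constant, since its first nonconstant
term would produce a coefficient growing like $t$. As this holds for all $r$,
\eqref{fact} shows that $k_{w(j)}=\pm k_j$ for every $j$.

\prf{Step 3: $w$ is the identity} Let $F_\pm^{(p)}$ be the partial sum of
$F_\pm$ up to order $p$. In this step and the next, $M$ denotes various
exponents which do not depend on $p$.

No root is real when $\la$ is not real. For small $z$, the set $\im\la\ne0$ is
a punctured disc or a finite union of sectors. Choose a component which meets
$\Omega$, and a ray inside it. On this ray $|\im\la|\ge c|z|^e$, and for some
$d$ we have $\im k_j>0$ exactly when $j\le d$. Since $k_{w(j)}=\pm k_j$, it is
enough to prove that $w$ preserves the set $\{d+1,\dots,n\}$. Equivalently, we
must show that the corresponding principal minor of $\Sigma(0)$ is nonzero.

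Suppose that it vanishes. Then there is a vector $v\ne0$ over $\CC((z))$,
supported on the indices $j>d$, such that $u=\Sigma(0)v$ is supported on
$j\le d$. Normalize it so that $F_-(0,0)\Xi v=Y_0+O(z)$ with $Y_0\ne0$.
Truncate $u$ and $v$ at order $p$, and for $t=0$ and $z$ on the ray put
$$
Y=F_+^{(p)}\Xi e^{ixK}u\quad(x>0)\,,\qquad Y=F_-^{(p)}\Xi e^{ixK}v\quad(x<0)\,.
$$
This function is $O(|z|^{-M})$ and decays exponentially at both ends. Its jump
at $x=0$ and the $L^1$ norm of $Y_x-\sA Y$ are $O(|z|^{p-M})$. Since $Q$ is
self-adjoint, Lagrange's identity provides a bounded matrix $\mathsf J(x)$ with
$$
\mathsf J_x+\sA^*\mathsf J+\mathsf J\sA=(\la-\la^*)\operatorname{diag}(1,0,\dots,0)\,.
$$
Integrating $(Y^*\mathsf JY)_x$, we find that the first component $y$ of $Y$
satisfies
$$
|\im\la|\int_\RR|y|^2\,dx=O(|z|^{p-M})\,.
$$
For large $p$, then, $y\to0$ in $L^2$ as $z\to0$. But on $[0,1]$ the function
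$y$ converges to the nonzero solution of $Qy=\la_0y$ with initial data $Y_0$.
This contradiction shows that $w$ is the identity.

\prf{Step 4: the approximate frame} By \eqref{minor}, the trailing principal
minors of $\Sigma(t)$ are nonzero series independent of $t$. Define
$\Sigma^{(p)}(t,z)$ as $\Sigma(t)$ was defined, but using $F_\pm^{(p)}$. For
large $p$ and small $z$, its trailing principal minors are at least $c|z|^M$ in
modulus, uniformly in $t$. Hence it has a Gauss factorization
$\Sigma^{(p)}=\sU\Delta\sL$, with $\Delta$ diagonal, in which the factors and
their inverses are $O(|z|^{-M})$. Put
$$
m_0=\begin{cases}
F_+^{(p)}\,\Xi\,e^{ixK}\,\sU\,e^{-ixK},& x\ge0,\\
F_-^{(p)}\,\Xi\,e^{ixK}\,\sL^{-1}\Delta^{-1}e^{-ixK},& x\le0.
\end{cases}
$$
The two expressions agree at $x=0$. On $\overline\Omega$ every exponential that
occurs has modulus at most one, so (a)--(c) hold. Finally,
$\sA F_\pm^{(p)}-F_\pm^{(p)}\sA_0-F_{\pm,x}^{(p)}$ is $(\la-\la_0)^{p+1}$ times
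a matrix localized at $\pm\infty$. Thus $R=O(|z|^{p-M}(1+x^2)^{-1})$, and
\eqref{R} holds for large $p$.\QED

\prf{Proof of Proposition 1} Off $\Gamma$, the frames of Lemma~3 are unique up
to the order of their columns. So the matrix
$$
\sE(x,t,\la)=mK^2m^{-1}
$$
depends only on $x$, $t$ and $\la$. We claim that it is rational in $\la$.

Let $\Phi(x,t)$ solve $\Phi_t=\sB\Phi$, $\Phi(x,0)=I$. It tends to
$e^{it\sA_0^2}$ as $|x|\to\infty$. Hence $\Phi(x,t)m(x,0)e^{itK^2}$ is a frame
at time $t$ which tends to $\Xi$, and by uniqueness
\begin{equation}\label{evol}
m(x,t)=\Phi(x,t)\,m(x,0)\,e^{itK^2}\,.
\end{equation}
At $x=0$ this identity extends to $\Gamma$ by (b).

Consider an arc of $\Gamma$ in one of the punctured discs of Lemma~3. Let
$m^{(1)}$ and $m^{(2)}$ be the boundary values of $m(0,t,\cdot)$ from its two
sides, with their columns numbered in the same way. By \eqref{evol}, the matrix
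$s=(m^{(1)})^{-1}m^{(2)}$ satisfies
$$
s_{jl}(t,\la)=e^{-it(k_j^2-k_l^2)}\,s_{jl}(0,\la)\,.
$$
By (a) and (b), it is bounded and continuous along the arc, uniformly in $t$.
Wherever $s_{jl}(0,\la)\ne0$, the function $k_j^2-k_l^2$ must therefore be real
and locally constant along the arc. By \eqref{fact} it is zero. Thus $s$
commutes with $K^2$, and $\sE(0,0,\cdot)$ has no jump across the arc.

By Morera's theorem and the bound (a), $\sE(0,0,\cdot)$ is holomorphic in each
punctured disc and has at most a pole at its center. The center being an
arbitrary point of the Riemann sphere, $\sE(0,0,\cdot)$ is rational. Let $g$ be
a real monic multiple of its denominator, of positive degree. By \eqref{evol}
and the equation for $m$, the matrix $\sE(x,t,\cdot)$ is conjugate to
$\sE(0,0,\cdot)$ by an entire matrix function of $\la$. Using (a) at infinity,
we conclude that $g\sE$ is a polynomial in $\la$ of bounded degree.

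Fix $t$, write the first row of $g\sE$ as
$\big(\sum_bc_{ab}(x)\la^b\big)_{0\le a<n}$, and put
$$
P=\sum_{a,b}c_{ab}\,\pa^aQ^b\,.
$$
If $y_j$ is the top entry of the $j$-th column of $me^{ixK}$, then
$Qy_j=\la y_j$ and $Py_j=g(\la)k_j^2y_j$. So the differential operator $[P,Q]$
annihilates eigenfunctions of $Q$ for infinitely many $\la$, and must vanish.
It follows that $W_+^{-1}PW_+$ commutes with $q(D)$, so that its coefficients
do not depend on $x$. We compute them by letting $x\to+\infty$. By (c),
$\sE\to-\sA_0^2$ for large $\la\notin\Gamma$, and all the $x$-derivatives of
$\sE$ tend to zero because $\sE_x=[\sA,\sE]$. By interpolation in $\la$, the
$c_{ab}$ converge in the same way, and the limit of $P$ is $g(q(D))D^2$.
Therefore $P=g(Q)\cE$.\QED

\prf{Proof of Proposition 2} The operator $\cE$ is a root of a monic polynomial
of degree $n$ over $\CC[Q]$, namely $\prod_j(E-k_j^2)$. By Proposition~1,
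$g(Q)^{n-1}\cE^j$ is thus a differential operator for every $j\ge0$. So the
operators
$$
P_j=g(Q)^n\cE^j\,,\qquad j\ge0\,,
$$
are symmetries which annihilate $\ker g(Q)$. Let $\cK(t)$ be the
finite-dimensional space of functions of $x$ which are annihilated by all the
$P_j$ at time $t$, and decay exponentially with their derivatives as
$x\to+\infty$.

Since $P_0$ is a symmetry, its kernel has a basis of solutions of the TDSE. The
derivatives of such a solution at a point $x$ evolve by a linear system with
bounded coefficients. Hence exponential decay, and the equations $P_jy=0$, hold
at all times if they hold at one. We can thus choose a row vector $\psi$ of
solutions of the TDSE which is a basis of $\cK(t)$ for every $t$. We shall show
that \eqref{bin}, with this $\psi$ and $P=P_0$, has the required property. (If
$\cK=0$ we take $\cB=1$.) In the following computation $t$ is fixed.

We first determine the form of $\cE-H$. Let $f$ be a row vector which is a
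basis of $\ker g(Q)$. Since $g(Q)$ is self-adjoint, variation of constants gives
$g(Q)^{-1}=fc_0\,\pa^{-1}f^*$ for a constant matrix $c_0$. The self-adjoint
differential operator $g(Q)\cE$ preserves $\ker g(Q)$. So by \eqref{parts},
$$
\cE-H=fc\,\pa^{-1}f^*\,.
$$
The constant matrix $c$ is unique because the Wronskian of $f$ does not vanish,
and $c^*=-c$ because $\cE$ is self-adjoint. By Lemma~2 we may assume that the
Wronskian matrix of $f$ is $(I+F)e^{x\sC}$, with $\sC$ constant and $F\to0$ at
$+\infty$. The coefficients of $\cE-H$ and their derivatives tend to zero at
$+\infty$. Hence so do all the functions $f^{(i)}c\,(f^{(j)})^*$, and therefore
$e^{x\sC}c\,e^{x\sC^*}\to0$. In a Jordan basis of $\sC$, an entry of $c$ can
thus be nonzero only if the real parts of the two corresponding eigenvalues
have a negative sum. Using $c=(c-c^*)/2$, we obtain a finite sum
\begin{equation}\label{uv}
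\cE-H=\sum_a\big(u_a\pa^{-1}v_a^*-v_a\pa^{-1}u_a^*\big)\,,
\qquad u_a,v_a\in\ker g(Q)\,,
\end{equation}
in which, as $x\to+\infty$ and together with their derivatives,
$$
u_a=O(e^{-\kappa_ax})\,,\qquad v_a=O(e^{\kappa_a'x})\,,\qquad
0\le\kappa_a'<\kappa_a\,.
$$
In particular $u_a\in\cK$, so $u_a=\psi\gamma_a$ for a constant column vector
$\gamma_a$.

Next, introduce the row vectors
$$
\alpha_a=-\int_x^\infty u_a^*\psi=-\gamma_a^*G\,,\qquad
\beta_a=\int_0^xv_a^*\psi\,,\qquad
\chi=H\psi+\sum_a(u_a\beta_a-v_a\alpha_a)\,.
$$
The products $u_a\beta_a$, $v_a\alpha_a$ and $\alpha_a^*\beta_a$ decay
exponentially at $+\infty$, and hence so does $\chi$. Since
$P_ju_a=P_jv_a=0$, the operators $P_j\circ u_a\pa^{-1}$ and
$P_j\circ v_a\pa^{-1}$ are differential, and we get
$P_j\chi=(P_j\cE)\psi=P_{j+1}\psi=0$. So the entries of $\chi$ lie in $\cK$,
that is,
\begin{equation}\label{M}
H\psi+\sum_a(u_a\beta_a-v_a\alpha_a)=\psi\sM
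\end{equation}
for a constant matrix $\sM$. Substituting \eqref{M} into
$iG_t=\int_x^\infty\big(\psi^*H\psi-(H\psi)^*\psi\big)$ gives
$$
iG_t=G\sM-\sM^*G+\sum_a(\alpha_a^*\beta_a-\beta_a^*\alpha_a)\,.
$$
Since $\phi\alpha_a^*=-u_a$ and $\alpha_aG^{-1}=-\gamma_a^*$, it follows that
\begin{equation}\label{phit}
i\phi_t=(H\psi-i\phi G_t)G^{-1}
=\phi\sM^*-\sum_a(v_a+\phi\beta_a^*)\gamma_a^*\,.
\end{equation}
On the other hand, $\psi^*u_a=\alpha_{a,x}^*$ and $\psi^*v_a=\beta_{a,x}^*$, so
\eqref{uv} yields
\begin{align*}
\cB(\cE-H)={}&\sum_a\big[(u_a+\phi\alpha_a^*)\pa^{-1}v_a^*
-(v_a+\phi\beta_a^*)\pa^{-1}u_a^*\big]\\
&-\phi\,\pa^{-1}\sum_a(\alpha_a^*v_a^*-\beta_a^*u_a^*)\,.
\end{align*}
Here $u_a+\phi\alpha_a^*=0$ and $u_a^*=\gamma_a^*\psi^*$. By \eqref{M}, the last
sum equals $(H\psi)^*-\sM^*\psi^*$. Comparing with \eqref{phit}, we obtain
$$
\cB(\cE-H)=i\phi_t\,\pa^{-1}\psi^*-\phi\,\pa^{-1}(H\psi)^*=i\cB_t\,.
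$$
In view of \eqref{E}, this says that $(\cB W_+)_t=0$. Finally,
$S[U]\cB W_+=\cB W_+S[0]$. By \eqref{rec}, $U$ is twice the $x$-derivative of
the coefficient of $\pa^{-1}$ in $\cB W_+$, so it does not depend on $t$.\QED

\prf{Proof of Theorem 2} By Lemma~1, $L=W_{1,\pm}\,l_\pm(D)\,W_{0,\pm}^{-1}$ for
polynomials $l_\pm$ of degree $N$, which we may take to be monic. By part (iii)
of the same lemma, the symmetries $Q_0=L^\dagger L$ and $Q_1=LL^\dagger$ are of
the form \eqref{Q}, with $q(D)=l_+(D)^\dagger l_+(D)$. Proposition~2 provides
time-independent potentials $U_i$, time-independent operators
$\tilde W_i=\cB_iW_{i,+}$, and Darboux transformations from $V_i$ to $U_i$,
$$
\Lambda_i'=\cB_i\,h_i(Q_i)=\tilde W_i\,h_i(q(D))\,W_{i,+}^{-1}\,.
$$
The Darboux transformation from $U_0$ to $U_1$ given by
$$
\tilde L=\Lambda_1'L\,(\Lambda_0')^\dagger
=\tilde W_1\,(h_0h_1)(q(D))\,l_+(D)\,\tilde W_0^{-1}
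$$
does not depend on $t$. Moreover,
$\tilde L\Lambda_0'=\Lambda_1'L\,h_0(Q_0)^2=\Lambda_1'h_0(Q_1)^2L$. It remains
to take $\Lambda_0=\Lambda_0'$ and $\Lambda_1=\Lambda_1'h_0(Q_1)^2$.\QED
\medskip

The next result makes no assumption on the growth of $L$, nor on the second
potential.

\stm{Corollary} Let $V$ be a localized potential admitting a Darboux
transformation of positive order to some real potential. If
$V(x,t+t_j)\to V_\infty(x,t)$ pointwise for a sequence $|t_j|\to\infty$, then
$V_\infty$ is Darboux equivalent to a time-independent potential. In
particular, a localized potential which is periodic or uniformly almost
periodic in $t$ admits a Darboux transformation of positive order if and only
if it is Darboux equivalent to a time-independent potential.
\prf{Proof} By Lemma~1, the symmetry $X=L^\dagger L$ equals
$W_+\big(\sum_{j\le d}t^jY_j\big)W_+^{-1}$, where $Y_d$ has constant
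coefficients and positive order. Because of the uniform bounds on $V$, the limit
$V_\infty$ is localized and all derivatives converge locally uniformly. By
\eqref{rec} and dominated convergence, $W_+(t+t_j)$ tends to the dressing
operator $W_\infty$ of $V_\infty$. Hence
$$
t_j^{-d}X(t+t_j)\longrightarrow W_\infty Y_dW_\infty^{-1}\,.
$$
The limit is a Darboux transformation of positive order from $V_\infty$ to
itself, with coefficients bounded on $x=0$, and Theorem~2 applies. In the
periodic and almost periodic cases we can take $V_\infty=V$. Conversely, if
$\Lambda$ takes $V$ to a time-independent $U$, then
$\Lambda^\dagger(D^2+U)\Lambda$ is a Darboux transformation of positive order
from $V$ to itself.\QED

\section{Pairs which cannot be made time-independent}\label{sec.cex}

We now show that the unconditional reduction is peculiar to first order, and
that Theorem~2 fails if the decay is only locally uniform in time. The
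construction is an instance of the dressing method, \cite{ZS74}, in its
nonlocal Riemann--Hilbert form, \cite{Ma81}.

\stm{Theorem 3} For every $N\ge2$ there are real-analytic potentials $V_0$,
$V_1$ on $\RR^2$, related by a Darboux transformation $L$ of order $N$, such
that:
\begin{itemize}
\item[(i)] $V_0$, $V_1$ and the coefficients of $L$ are bounded, together with
all their derivatives;
\item[(ii)] $V_0$, $V_1$ and all their derivatives decay rapidly as
$|x|\to\infty$, locally uniformly in $t$;
\item[(iii)] on no open set can $V_0$ or $V_1$ be taken to a time-independent
potential by a finite chain of point and Darboux transformations between real
potentials.
\end{itemize}
\prf{Proof} Let $l(k)=k^{N-2}(k^2-1)$. The equation $l(\sigma(k))=-l(k)$
defines an analytic involution $\sigma$ of a small interval $I\ni1$, with
$\sigma(1)=1$ and $\sigma'<0$. Fix a real function $r\in C_c^\infty(I)$, with
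$r\circ\sigma=r$ and $|r|\le1/2$, which fails to be analytic at infinitely many
points. Put $\rho=r|\sigma'|^{1/2}$ and $\theta(k)=kx-k^2t$.

\prf{Step 1: the potentials} Let $\Pi_\pm$ be the orthogonal projections of
$L^2(\RR)$ onto the Hardy spaces $H^2_\pm$ of the upper and lower half-planes.
We look for $\psi=me^{i\theta}$, with $m$ holomorphic in $k$ off the support of
$r$ and with boundary values $m_\pm\in1+H^2_\pm$, such that
\begin{equation}\label{jump}
\psi_-=\psi_++\rho\cdot(\psi_+\circ\sigma)\,.
\end{equation}
Equivalently, $m_-=m_++\cF m_+$, where
$\cF f=\rho\,e^{i\theta\circ\sigma-i\theta}\,(f\circ\sigma)$. The operator $\cF$
is self-adjoint on $L^2(\RR)$ and $\cF^2=r^2$, so $\|\cF\|\le1/2$. For
$f=m_+-1$ the problem reads
\begin{equation}\label{GLM}
f+\Pi_+\cF f=-\Pi_+\cF1\,.
\end{equation}
It has a unique solution, and the homogeneous problem, with $m_\pm\in H^2_\pm$,
has only the zero solution. For large $k$,
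$$
m=1+\sum_{j\ge1}m_jk^{-j}\,,\qquad
m_j=\frac1{2\pi i}\int k^{j-1}\,\cF m_+\,dk\,.
$$
The operator $\cF$ is holomorphic in $(x,t)$, and has norm at most $3/4$ in a
complex neighborhood of $\RR^2$ of fixed width. Hence the $m_j$ are
real-analytic and bounded with all their derivatives. Moreover,
$$
2\pi i\,m_1=\int\cF1\,dk-
\big\langle(1+\Pi_+\cF\Pi_+)^{-1}\Pi_+\cF1,\,\Pi_+\cF1\big\rangle
$$
is real. So $V=2i\,m_{1,x}$ is a real potential.

Condition \eqref{jump} is preserved by differential operators in $x$ and $t$.
Since $e^{-i\theta}S[V]\psi=O(1/k)$, this function solves the homogeneous
problem, and $S[V]\psi=0$. Let $(V_0,\psi_0)$ and $(V_1,\psi_1)$ correspond to
$r$ and $-r$, respectively. As $l\circ\sigma=-l$, the function $l(k)\psi_1$
satisfies the same condition \eqref{jump} as $\psi_0$. There is a unique
operator $L=D^N+\cdots$ such that
$e^{-i\theta}(L\psi_0-l(k)\psi_1)=O(1/k)$, and its coefficients are
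differential polynomials in the $m_j$. As before, $L\psi_0=l(k)\psi_1$. The
ordinary differential operator $S[V_1]L-LS[V_0]$ then annihilates $\psi_0$ for
all $k$, so it is zero. This proves the intertwining relation and (i).

\prf{Step 2: decay} Write $f=\int_0^\infty\hat f(v)e^{ikv}dv$. Then \eqref{GLM}
becomes
\begin{gather*}
\hat f(v)+\int_0^\infty T(x+v,x+u)\,\hat f(u)\,du=-T(x+v,x)\,,\\
T(y,y')=\frac1{2\pi}\int\rho\,e^{i(\sigma y'-ky)+it(k^2-\sigma^2)}\,dk\,.
\end{gather*}
Because $\sigma'<0$, the phase $\sigma y'-ky$ has no stationary point when $y$
and $y'$ have the same sign. Integration by parts shows that $T$ and its
derivatives decay rapidly in each quadrant $y,y'\ge x_0$ or $y,y'\le x_0$,
locally uniformly in $t$. Therefore $m_\pm$ are smooth in $k$, and $m_+-1$ and
the $m_j$ decay rapidly with all their derivatives as $x\to+\infty$.

For the other end, let
$$
\delta(k)=\exp\Big(\frac1{2\pi i}\int\frac{\log(1-r(s)^2)}{s-k}\,ds\Big)\,.
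$$
Its boundary values are smooth, $\delta_+/\delta_-=1-r^2$, and
$|\delta_-|=(1-r^2)^{-1/2}$ is invariant under $\sigma$. From
$(1-\cF)m_-=(1-r^2)m_+$ we see that $m^\sharp=\delta m$ satisfies
$$
m^\sharp_+=m^\sharp_--\cF^\sharp m^\sharp_-\,,\qquad
\cF^\sharp=\delta_-\cF\delta_-^{-1}\,.
$$
The operator $\cF^\sharp$ has the same form as $\cF$, with $\rho$ multiplied by
a smooth phase. Projecting with $\Pi_-$ and using the other quadrant, we find
that $m_1^\sharp$ decays rapidly with its derivatives as $x\to-\infty$. Since
$m_1^\sharp-m_1$ is constant, (ii) follows.

\prf{Step 3: symmetries} Let $V$ be $V_0$ or $V_1$, and let $X$ be a symmetry
of $V$ on a rectangle $J'\times J$, with nonvanishing leading coefficient. The
equation $iX_t=[H,X]$ determines the coefficients of $X$ successively by
quadratures in $x$, and imposes one last condition. Since $V$ is analytic,
these coefficients extend to $\RR\times J$ as analytic functions of $x$, and the
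last condition continues to hold. By Lemma~1, $X=W_+X_+W_+^{-1}$, and by
uniqueness $W_+=1+\sum m_jD^{-j}$.

Fix $t\in J$ and write $X_+=\sum_jx^js_j(D)$, where the $s_j$ are polynomials.
Put
$$
Z=\sum_js_j(k)(-i\pa_k)^j\,,\qquad\varphi=me^{ikx}\,,\qquad
\tilde\rho=\rho\,e^{it(k^2-\sigma^2)}\,.
$$
Then $X\varphi=Z\varphi$ for large $k$, and hence for all $k$ off the support
of $r$. Both $\varphi$ and $X\varphi$ satisfy \eqref{jump} with $\tilde\rho$ in
place of $\rho$, so
$$
Z\big(\tilde\rho\cdot(\varphi_+\circ\sigma)\big)
=\tilde\rho\cdot\big((Z\varphi_+)\circ\sigma\big)\,.
$$
As $x\to+\infty$, each side is $e^{i\sigma x}$ times a polynomial in $x$, up to
a rapidly decaying error. So the identity holds exactly with $e^{ikx}$ in place
of $\varphi_+$. At $x=0$ it reads
$$
Z\tilde\rho=(s_0\circ\sigma)\,\tilde\rho\,.
$$
If $Z$ had positive order, this linear differential equation would make $r$
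analytic outside a finite set, contrary to our choice. Hence $X_+=s_0(D)$ and
$s_0\circ\sigma=s_0$.

Continue the algebraic function $\sigma$ to a branch at infinity. There
$\sigma\sim\omega k$ with $\omega^N=-1$, so $\omega\ne1$. If $\omega=-1$, then
$N$ and $l$ would be odd and $\sigma$ would equal $-k$, whereas $\sigma(1)=1$.
Thus $\omega$ is a root of unity of some order $\nu\ge3$. The identity
$s_0\circ\sigma=s_0$ shows that the order of $X$ is a multiple of $\nu$.

A time-independent potential has two symmetries with nonvanishing leading
coefficients whose orders differ by $2$, namely $1$ and $H$. This property is
preserved by point transformations. It is also preserved by a Darboux
transformation $\Lambda$, which takes $X$ to $\Lambda X\Lambda^\dagger$. We
have just shown that $V$ has this property on no rectangle, which proves
(iii).\QED

\section{Conclusions}\label{sec.con}

The reduction of real Darboux pairs to time-independent ones holds without
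further hypotheses only in first order. In every higher order there are bounded
analytic pairs, of Schwartz class at each instant, which lie outside the reach
of the stationary theory. For potentials that stay localized for all time the
reduction is restored in all orders, under the conditions of Theorem~2 or its
Corollary, with the binary transformation \eqref{bin} in place of the point
transformation. The potential \eqref{zai} shows that this replacement is
necessary. The operator $\tilde L$ may have higher order than $L$, and we make
no claim about the decay of the potentials $U_i$.

Two questions remain open. We do not know whether a localized potential
admitting a Darboux transformation must itself be Darboux equivalent to a
time-independent one when the operator is unbounded in time and the potential
is not a limit of its own distant time translates. In that case the Corollary
gives the conclusion only for the limits. We also do not know whether a fixed
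polynomial rate of decay is sufficient in Theorem~2, since the number of powers
of $x$ used in Lemma~3 depends on the order of vanishing of the minors
\eqref{minor}.

\end{document}
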